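\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fT}{\mathfrak{T}_-}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\PPi}{\bm{\Pi}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
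\DeclareMathOperator{\supp}{supp}

\title{Singular stochastic PDEs in Colombeau algebras without counterterms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that subcritical singular stochastic PDEs have renormalized solutions which are distributional shadows of Colombeau solutions of the original equations, with no counterterms. It suffices to add to the embedded noise a deterministic complex generalized function which vanishes on all test functions. We also determine exactly which renormalized models are limits of unrenormalized ones.
\end{abstract}

\section{Introduction}

Colombeau algebras \cite{Col84,Col85} multiply distributions by multiplying their regularizations. In the formulation of Nigsch \cite{Nig}, a generalized function is a function of the smoothing kernel, and the classical algebras are reached by inserting suitable nets of kernels. Nonlinear equations with singular data can be posed literally in these algebras. A solution has a classical meaning, however, only if it has a \emph{shadow}, i.e., if its representatives converge as distributions.

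Equations driven by white noise are the standard case in which this seems to fail. Already in two space dimensions, the nonlinearity or even the whole solution can disappear in the limit \cite{OR98,AHR01,HRW12}. For the KPZ equation a shadow has been obtained by inserting a divergent constant into the equation \cite{CO}. The theory of regularity structures \cite{Hai14,BHZ19,CH16,BCCH21} gives nontrivial solutions of subcritical systems
\begin{equation}\label{spde}
\partial_t u_i-\Delta u_i=F_i(u,\nabla u)+\sum_{l=1}^pF_i^l(u,\nabla u)\,\xi_l,
\end{equation}
such as $\Phi^4_3$ and the generalized KPZ equation. These solutions are again limits for modified equations, which contain divergent counterterms.

In this article we prove that the equation does not have to be modified. There is a deterministic complex generalized function $\zeta$, whose integral against every test function is zero, such that \eqref{spde} with forcing $\iota\xi+\zeta$ has a Colombeau solution whose shadow is a real renormalized solution (Theorem~\ref{main} and Corollary~\ref{cor}). The same $\zeta$ serves for all entire nonlinearities belonging to a given regularity structure. The renormalized models obtained by such limits form one coset of an explicit subgroup of the renormalization group. This rests on a deterministic description of the closure of the unrenormalized models (Theorem~\ref{closure}).

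The mechanism is visible for the nonlinearity $-u^3$. The forcing $iaN^2\cos Nx_1$ adds $ia\cos Nx_1$ to the solution, and $-(v+ia\cos Nx_1)^3$ averages to $-v^3+\frac32a^2v$. This is a counterterm of the required sign. For a general system there are many counterterms, they interact, and not all of them can be produced by oscillations. The point is to show that enough of them can be produced to remove all divergences, and at a polynomial cost.

That real oscillations shift renormalization constants is known from support theorems \cite{CF18}. The closest earlier work is that of Hairer and Sch\"onbauer \cite{HS22}, who describe the support of a renormalized model by a coset of a subgroup of the renormalization group. We borrow this point of view and their translation operator. Their perturbations are real, and real perturbations cannot remove the counterterms (Remark~\ref{real}). Cancelling a leading term by a complex rescaling is a familiar device for splitting methods \cite{Suz90}, and the small-noise argument of Section~\ref{kernels} is modelled on one in \cite{BGHZ22}.

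We first construct the group of counterterms that can be produced by the forcing. We then identify it through mean values of periodic functions. Finally, we apply this to \eqref{spde} and give a variant in which only the smoothing kernel is changed.

\section{Preliminaries}

Let $n=1+d$ and $z=(t,x)\in\bR^n$. We use the parabolic scaling $\lambda^\fs z=(\lambda^2t,\lambda x)$; $|z|$ is the corresponding distance and $|k|$ the corresponding length of a multi-index. Fix $T>0$ and set $\bL=T\bZ\times(2\pi\bZ)^d$ and $\bT=\bR^n/\bL$. Functions on $\bT$ are complex-valued and are viewed as periodic functions on $\bR^n$, and $\norm{\cdot}_r$ is the $C^r$-norm. Periodicity in time is only a device: on time intervals shorter than $T$, white noise on $\bT$ is the usual one.

A net of smooth functions indexed by $\e\in(0,1]$ is \emph{moderate} if each derivative is locally $O(\e^{-N})$ for some $N$. It is \emph{negligible} if each derivative is locally $O(\e^q)$ for all $q$. The quotient is the special Colombeau algebra $\cG^s$. We embed $\cD'(\bT)$ by $\iota u=[(\theta_\e*u)_\e]$, using the mollifier of \cite[Section 5.1]{Nig} with parabolic scaling:
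\[ \theta_\e(z)=\e^{-d-2}\rho(\e^{-\fs}z)\,\chi(|\ln\e|\,z). \]
Here $\rho$ is a real Schwartz function with integral one and vanishing higher moments, and $\chi\in\cD(\bR^n)$ is real and equals $1$ near $0$. We call $\zeta\in\cG^s(\bT)$ \emph{weakly zero} if $\int\zeta_\e\varphi=O(\e^q)$ for all $q$ and all $\varphi\in C^\infty(\bT)$. This is Colombeau's equality to zero in the sense of generalized distributions.

We will need a truncation of the heat kernel which scales exactly on periodic functions.

\begin{lemma}\label{kernel}
Let $r_1\in\bN$. There is a real kernel $K$ with compact support in $\{t\ge0\}$ which equals the heat kernel near $0$, is smooth elsewhere, annihilates polynomials of degree $\le r_1$, and satisfies
\begin{equation}\label{Kscale}
K*\bigl(F(N^\fs\,\cdot)\bigr)=N^{-2}(K*F)(N^\fs\,\cdot)\qquad(N\in\bN)
\end{equation}
for every polynomial $F$ of degree $\le r_1$ with coefficients in $C^\infty(\bT)$.
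\end{lemma}

\begin{proof}
Let $K_0$ be the heat kernel multiplied by $\chi$, and let $P$ be the symbol of $\partial_t-\Delta$. As $(\partial_t-\Delta)K_0-\delta\in\cD(\bR^n)$, all derivatives of $1/P-\widehat K_0$ decrease rapidly at infinity. Choose $\psi\in\cD(\{t>0\})$ with $\widehat\psi(0)=1$ such that the $r_1$-jet of $\widehat\psi$ vanishes at the nonzero points of the dual lattice $\bL^*$. For this, convolve a bump function $r_1+1$ times with the indicator function of a fundamental domain in $\{t>0\}$.

For $\eta\in\bL^*$ let $Q_\eta$ be the polynomial of degree $\le r_1$ for which the Fourier transform of $e^{i\eta\cdot z}Q_\eta(\partial)\psi$ has the same $r_1$-jet at $\eta$ as $1/P-\widehat K_0$, or as $-\widehat K_0$ if $\eta=0$. The coefficients of $Q_\eta$ decrease rapidly, so $\sum_\eta e^{i\eta\cdot z}Q_\eta(\partial)\psi$ converges in $\cD(\{t>0\})$. Add its real part to $K_0$ to obtain $K$. Then $\widehat K$ has the $r_1$-jet of $1/P$ on $\bL^*\setminus\{0\}$ and the zero jet at $0$. These jets determine $K*F$. Now \eqref{Kscale} follows from the homogeneity of $P$ and from $N^\fs\bL^*\subseteq\bL^*$.
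\end{proof}

We recall the setting of \cite{BHZ19}. Fix symbols $\Xi_1,\dots,\Xi_p$ of degrees $\alpha_l<0$ and a complete subcritical rule for \eqref{spde}. The reduced regularity structure has a basis of trees. They are formed from the $X^k$ and $\Xi_l$ by products and by operators $\cI_k$, with $\cI_kX^j=0$. The degree is additive under products, $\deg X^k=|k|$, and $\deg\cI_k\tau=\deg\tau+2-|k|$. We write $m(\tau)$ for the number of noise symbols in $\tau$. Let $S_z$ be the substitution $X\mapsto X+z$, so that
\[ S_z\tau=\sum_\beta z^\beta\tau_\beta,\qquad\deg\tau_\beta=\deg\tau-|\beta|. \]

Let $\fT$ be the finite set of trees of negative degree which are not of the form $\cI_k\tau$, or $X^k\tau$ with $k\ne0$. (Derivatives of noises, if the rule contains them, are excluded as well.) The renormalization group is $G=\bC^{\fT}$ with unit $e=0$. An element $g$ acts on trees by a linear map $M_g$ which commutes with all $S_z$. Here $M_g\tau$ is a real linear combination of terms $g(\tau_1)\cdots g(\tau_j)\,\sigma$ obtained by contracting subtrees, and in each term the values of $m$ and of $\deg$ add up to those of $\tau$. For $\tau\in\fT$, the only terms with $m(\tau_i)=m(\tau)$ for some $i$ are $g(\tau)\bm1$ and multiples of $X^k$ with $k\ne0$. Likewise the group law is
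\begin{equation}\label{law}
(gh)(\tau)=g(\tau)+h(\tau)+Q_\tau(g,h),
\end{equation}
where the real polynomial $Q_\tau$ involves only trees with fewer noises than $\tau$ and is homogeneous for both $m$ and $\deg$. We call $g$ \emph{even} if $g(\tau)=0$ whenever $m(\tau)$ is odd.

For $W\in C^\infty(\bT)^p$ let $\PPi^W$ be the multiplicative map on trees with $\PPi^WX^k=z^k$, $\PPi^W\Xi_l=W_l$ and $\PPi^W\cI_k\tau=\partial^kK*\PPi^W\tau$. The map $\PPi=\PPi^WM_g$ still satisfies $\PPi X^k\tau=z^k\PPi\tau$ and $\PPi\cI_k\tau=\partial^kK*\PPi\tau$. It determines the \emph{smooth model} $gZ(W)=(\Pi,\Gamma)$ by $\Pi_z=\PPi F_z$ and $\Gamma_{zz'}=F_z^{-1}F_{z'}$. Here $F_z$ is multiplicative, fixes the $\Xi_l$, maps $X$ to $X-z$, and satisfies
\begin{equation}\label{recenter}
F_z\cI_k\tau=\cI_kF_z\tau-\sum_{|j|<\deg\cI_k\tau}\frac{(X-z)^j}{j!}\,(\partial^{k+j}K*\Pi_z\tau)(z).
\end{equation}
The models $Z(W)=eZ(W)$ are called \emph{unrenormalized}.

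We fix a large $\gamma>0$ and an integer $r_0>-\min\deg$. The norm $\norm{Z}$ is the least $C$ with
\begin{equation}\label{modelnorm}
|\langle\Pi_z\tau,\varphi_z^\lambda\rangle|\le C\lambda^{\deg\tau},\qquad
|\langle\Gamma_{zz'}\tau,\sigma\rangle|\le C|z-z'|^{\deg\tau-\deg\sigma}
\end{equation}
for $\lambda\le1$, $|z-z'|\le1$ and trees with $\deg\tau<\gamma$ and $\deg\sigma<\deg\tau$. As usual, $\varphi$ is supported in the unit ball, $\norm\varphi_{r_0}\le1$, and $\varphi^\lambda_z=\lambda^{-d-2}\varphi(\lambda^{-\fs}(\cdot-z))$. The distance $\norm{Z-Z'}$ is defined in the same way, and $\cM$ is the closure of the set of all $gZ(W)$. Only finitely many trees enter these definitions, and we take $K$ from Lemma~\ref{kernel} with $r_1$ large enough for all of them.

We use the following two results.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $G$ acts continuously on $\cM$, with $g(hZ(W))=(gh)Z(W)$ \cite[Theorem 6.29]{BHZ19}. There is a continuous map $C^\infty(\bT)^p\times\cM\to\cM$, $(W,Z)\mapsto T_WZ$, with $T_W(gZ(W'))=gZ(W+W')$ \cite[Section 2]{HS22}.
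\item\label{B} Let \eqref{spde} obey the rule and the assumptions of \cite[Theorem 2.22]{BCCH21}, with entire nonlinearities that are real on real arguments, and fix a real smooth initial datum. Each $Z\in\cM$ determines a modelled solution up to a time $T_*(Z)>0$, with reconstruction $\cS(Z)$. The time $T_*$ is lower semicontinuous, and on compact subsets of $\{0<t<T_*\}$ both the modelled solution and $\cS(Z)$ depend continuously on $Z$. Moreover, $\cS(Z(W))$ is the classical solution of \eqref{spde} with forcing $W$, and $\cS(gZ(W))$ solves the equation with the counterterms given by $g$ \cite{Hai14,BCCH21}.
\end{enumerate}
As in \cite{BCCH21}, for distribution-valued components the initial datum is prescribed after subtracting finitely many explicit terms. For $\Phi^4_3$ it is prescribed for $u-K*W$.

The cited statements are formulated over $\bR$. Their algebraic parts are polynomial identities, their analytic parts bound absolute values of multilinear expressions, and composition with an entire function is given by the same Taylor formula. They therefore hold over $\bC$ with the same proofs.

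\section{Construction of the group}

For $s\in\bC$ set $(D_sg)(\tau)=s^{m(\tau)}g(\tau)$ and $[g]=\max_\tau|g(\tau)|^{1/m(\tau)}$. By \eqref{law}, $D_s$ is an endomorphism of $G$, $[gh]\le C([g]+[h])$ and $[g^{-1}]\le C[g]$. A net in $G$ is \emph{moderate} if $[g_\e]=O(\e^{-N})$ for some $N$.

We grade models in the same way. The component $\Pi_z\tau$ has level $m(\tau)$, and $\langle\Gamma_{zz'}\tau,\sigma\rangle$ has level $m(\tau)-m(\sigma)$. Let $M$ be the largest level and $Z^{(j)}$ the part of $Z$ of level $j$. The part of level $0$ is $Z(0)$ for every model. Let $D_s$ multiply $Z^{(j)}$ by $s^j$, and set
\[ [Z]=\max_{1\le j\le M}\norm{Z^{(j)}}^{1/j}. \]
Then $D_s(gZ(W))=(D_sg)Z(sW)$ and $[D_sZ]=|s|[Z]$. Near $Z(0)$ we have $\norm{Z-Z(0)}\le[Z]\le\norm{Z-Z(0)}^{1/M}$.

Because $s$ may be complex, the continuity in \ref{A} implies polynomial estimates.

\begin{lemma}\label{est}
There are $r$ and $C$ such that for all $g,k\in G$, $W,\zeta\in C^\infty(\bT)^p$ and $Z\in\cM$,
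\begin{enumerate}[label=(\roman*)]
\item $[gT_WZ]\le C([g]+\norm W_r+[Z])$,
\item $\norm{gZ(W+\zeta)-gkZ(W)}\le C(1+[gk]+\norm W_r)^M\,[k^{-1}Z(\zeta)]$ if $[k^{-1}Z(\zeta)]\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): By continuity at $(e,0,Z(0))$ there are $r$ and $\eta>0$ such that $[gT_WZ]\le1$ whenever $[g]+\norm W_r+[Z]\le\eta$. Both sides of (i) are homogeneous of degree one under $(g,W,Z)\mapsto(D_sg,sW,D_sZ)$.

(ii): Put $Y=k^{-1}Z(\zeta)$ and
\[ E(s)=gk\,T_WD_sY-gkZ(W)=gk(D_sk)^{-1}Z(W+s\zeta)-gkZ(W). \]
Every component of $E(s)$ is a polynomial in $s$, and $E(0)=0$. By (i) we have $\norm{E(s)}\le C(1+[gk]+\norm W_r)^M$ whenever $|s|[Y]\le1$. The Schwarz lemma, applied to each component, gives the stated bound for $E(1)$.
\end{proof}

\begin{lemma}\label{monoid}
Let $H\subseteq G$ contain $e$ and be stable under products and under all $D_s$, $s\in\bC$.
\begin{enumerate}[label=(\roman*)]
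\item $H$ is a closed subgroup. There are $k_1,\dots,k_J\in H$ and $C$ such that every $h\in H$ equals $(D_{s_1}k_1)\cdots(D_{s_J}k_J)$ with $|s_j|\le C[h]$.
\item There is a linear subspace $V\subseteq\bC^{\fT}$, stable under all $D_s$, which meets each coset $Hg$ in exactly one point $\nu(g)$. The map $\nu$ is continuous, satisfies $[\nu(g)]\le C[g]$ and preserves evenness. If $H$ is stable under conjugation, then $\nu$ maps real elements to real elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_m(g)=(g(\tau))_{m(\tau)=m}$ and $G_m=\{g:\ell_j(g)=0\text{ for }j<m\}$. By \eqref{law}, for $h\in G_m$ and $g\in G$ we have
\begin{equation}\label{tri}
\ell_j(hg)=\ell_j(g)\quad(j<m),\qquad\ell_m(hg)=\ell_m(h)+\ell_m(g).
\end{equation}
Every complex number is an $m$-th power, so $\fh_m=\ell_m(H\cap G_m)$ is a linear space. Choose $k_{m,i}\in H\cap G_m$ whose images form a basis of it. Let $V$ be the set of all $g$ with $\ell_m(g)\perp\fh_m$ for every $m$.

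Given $g\in G$, we multiply it from the left by $\prod_iD_{s_{m,i}}k_{m,i}$ successively for $m=1,2,\dots$. At step $m$ we choose the $s_{m,i}$ so as to remove the component of $\ell_m$ in $\fh_m$. By \eqref{tri} this is possible and does not affect the earlier steps, and by induction $|s_{m,i}|\le C[g]$. We obtain a product $u\in H$, of a fixed form, with $ug\in V$.

If $h\in H\setminus\{e\}$ and $m$ is minimal with $\ell_m(h)\ne0$, then \eqref{tri} shows that $v$ and $hv$ cannot both lie in $V$. In particular $H\cap V=\{e\}$. For $g\in H$ we therefore have $ug=e$, so $H$ is a group. Taking $g=h^{-1}$ gives the representation in (i), and closedness follows by compactness of the set of parameters.

The same observation shows that $\nu(g)=ug$ is the only point of $Hg\cap V$. We have $[\nu(g)]\le C[g]$, and the graph of $\nu$ is closed, so $\nu$ is continuous. By uniqueness, $\nu$ commutes with every automorphism of $G$ which preserves $H$ and $V$. This applies to $D_{-1}$ and, under the last assumption, to conjugation.
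\end{proof}

\begin{definition}
A moderate net $(k_\e)_\e$ in $G$ is called \emph{realizable} if for every $q$ there is a moderate net $(\zeta_\e)_\e$ in $C^\infty(\bT)^p$ with
\[ [k_\e^{-1}Z(\zeta_\e)]=O(\e^q). \]
From now on, $H$ denotes the set of all $k\in G$ for which the constant net $(k)_\e$ is realizable.
\end{definition}

For a constant net it suffices to check a single $q>0$, since $\e$ can be replaced by a power of $\e$.

\begin{proposition}\label{realize}
$H$ is a closed subgroup of $G$, stable under conjugation and under all $D_s$. Every moderate net in $H$ is realizable.
\end{proposition}

\begin{proof}
If $k_\e$ is realizable and $s_\e$ is a moderate net in $\bC$, then $D_{s_\e}k_\e$ is realizable, as one sees by using $s_\e\zeta_\e$. Conjugation is treated in the same way.

Next let $k_\e$ and $k_\e'$ be realizable and fix $q$. Choose $\zeta'_\e$ with $[(k_\e')^{-1}Z(\zeta'_\e)]=O(\e^{Mq})$. By Lemma~\ref{est}(ii),
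\[ \norm{(k_\e k_\e')^{-1}Z(\zeta_\e'+\zeta_\e)-(k_\e')^{-1}Z(\zeta_\e')}\le C\e^{-N}[k_\e^{-1}Z(\zeta_\e)], \]
where $N$ does not depend on $\zeta_\e$. We can choose $\zeta_\e$ so that the right side is $O(\e^{Mq})$. Hence $k_\e k_\e'$ is realizable.

Lemma~\ref{monoid} thus applies to $H$. It represents a moderate net in $H$ as a product of nets $D_{s_{j,\e}}k_j$ with $s_{j,\e}$ moderate, and such a product is realizable.
\end{proof}

\section{Limits of unrenormalized models}

We now show that $H$ is large. For a smooth model $Z=gZ(W)$ put
\[ p_\tau(z)=(\PPi S_{-z}\tau)(z)=(\PPi^{W(\cdot+z)}M_g\tau)(0). \]
This is a smooth periodic function, and
\begin{equation}\label{expand}
\PPi\tau(z)=\sum_\beta z^\beta p_{\tau_\beta}(z).
\end{equation}
Let $\mu_Z(\tau)$ be the mean value of $p_\tau$. It can be computed by integrating $p_\tau(z)=\sum_\beta(-z)^\beta\,\PPi\tau_\beta(z)$ against a test function of integral one whose lattice translates have constant sum. Since $\PPi=\Pi_0F_0^{-1}$ depends continuously on the model, $\mu_Z$ extends continuously to all $Z\in\cM$.

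\begin{definition}
A model $Z\in\cM$ is called \emph{centered} if $\mu_Z(\tau)=0$ for all trees of negative degree.
\end{definition}

The next lemma is the BPHZ prescription \cite[Theorem 6.18]{BHZ19} with mean values in place of expectations.

\begin{lemma}\label{center}
For $Z\in\cM$ there is a unique $c(Z)\in G$ such that $c(Z)Z$ is centered. The map $c$ is continuous, and $c(gZ)=c(Z)g^{-1}$.
\end{lemma}

\begin{proof}
For smooth models we have $p_{X^k\tau}=0$ if $k\ne0$, and
\[ p_{\cI_k\tau}(z)=\sum_\beta\int\partial^kK(z-y)\,(y-z)^\beta p_{\tau_\beta}(y)\,dy. \]
The latter has mean zero because $K$ annihilates polynomials. Derivatives of $W$ have mean zero as well. So only the trees $\tau\in\fT$ have to be considered. For these, $\mu_{gZ}(\tau)=\mu_Z(M_g\tau)$ is the sum of $g(\tau)$ and a polynomial in $\mu_Z$ and in the values of $g$ on trees with fewer noises. This determines $c(Z)$ recursively as a polynomial in $\mu_Z$. The last claim follows from uniqueness.
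\end{proof}

For $N\in\bN$ we set
\[ (\Lambda_NW)_l=N^{-\alpha_l}W_l(N^\fs\,\cdot),\qquad(\Lambda_Ng)(\tau)=N^{-\deg\tau}g(\tau), \]
and $\Lambda_N(gZ(W))=(\Lambda_Ng)Z(\Lambda_NW)$. On $G$ this is an automorphism commuting with all $D_s$.

\begin{lemma}\label{scale}
Let $Z$ be a smooth model.
\begin{enumerate}[label=(\roman*)]
\item $[\Lambda_NZ]\le C_N[Z]$ with $C_N$ independent of $Z$. In particular, $\Lambda_NH\subseteq H$.
\item If $Z$ is centered, then $\sup_N[\Lambda_NZ]<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Kscale} and induction over trees, $\Lambda_N$ replaces $\PPi\tau$ by $N^{-\deg\tau}(\PPi\tau)(N^\fs\,\cdot)$. By \eqref{recenter} the components of $\Lambda_NZ$ are then
\[ N^{-\deg\tau}(\Pi_{N^\fs z}\tau)(N^\fs\,\cdot)\quad\text{and}\quad N^{\deg\sigma-\deg\tau}\langle\Gamma_{N^\fs z,N^\fs z'}\tau,\sigma\rangle. \]
Hence $\norm{\Lambda_NZ}$ is the best constant in \eqref{modelnorm} for $Z$ when $\lambda$ and $|z-z'|$ range up to $N$.

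(i): By homogeneity we may assume $[Z]\le1$. Over distances $\le N$, $\Gamma$ is a product of a bounded number of factors over distances $\le1$, and so is bounded. For $1\le\lambda\le N$ we split $\varphi_z^\lambda$ into test functions on unit balls with centers $z'$ and use $\Pi_z=\Pi_{z'}\Gamma_{z'z}$. This proves the estimate. Applied to $k^{-1}Z(\zeta_\e)$, it gives $\Lambda_NH\subseteq H$.

(ii): We have to prove \eqref{modelnorm} for all $\lambda\ge1$ and $|z-z'|\ge1$. By periodicity we may take $z$ in a fixed fundamental domain. There $F_z$ and $F_z^{-1}$ are bounded, and they do not increase degrees.

Test \eqref{expand} for a tree $\sigma$ against $\varphi_z^\lambda$. The mean value of $p_{\sigma_\beta}$ contributes $O(\lambda^{|\beta|})$. Since $Z$ is centered, it vanishes unless $|\beta|\le\deg\sigma$. The rest of $p_{\sigma_\beta}$ is a finite sum of derivatives of order $r_0$ of smooth periodic functions. By partial integration it contributes $O(\lambda^{|\beta|-r_0})$, and $|\beta|-r_0<\deg\sigma$ if $\sigma_\beta\ne0$. Thus $\langle\PPi\sigma,\varphi_z^\lambda\rangle=O(\lambda^{\deg\sigma})$, which gives the bound for $\Pi_z=\PPi F_z$.

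For $\Gamma$, write $z'=y+a$ with $y$ in the fundamental domain and $a\in\bL$. By \eqref{recenter} we have $F_{y+a}=S_{-a}F_y$, so $\Gamma_{zz'}=F_z^{-1}S_{-a}F_y$. An entry of $S_{-a}$ which lowers the degree by $j$ is $O(|a|^j)$, and $|a|\le C|z-z'|$. This gives the second bound.
\end{proof}

\begin{theorem}\label{key}
We have $c(Z(W))\in H$ for every $W\in C^\infty(\bT)^p$.
\end{theorem}

\begin{proof}
Put $k=c(Z(W))^{-1}$, so that $Y=k^{-1}Z(W)$ is centered, and suppose that $e\notin Hk$. We call $-\deg\tau/m(\tau)>0$ the \emph{slope} of $\tau\in\fT$. For $g\ne e$ let $\vartheta(g)$ be the largest slope of a tree with $g(\tau)\ne0$, and let $m(g)$ be the least number of noises among such trees of that slope. Both take finitely many values. Choose $g=hk\in Hk$ such that $\vartheta=\vartheta(g)$ is minimal and, subject to this, $m=m(g)$ is maximal.

Let $f\in G$ agree with $g$ on the trees of slope $\vartheta$ and vanish on all others. The automorphism $A_N=D_{N^{-\vartheta}}\Lambda_N$ multiplies the coordinate $\tau$ by $N^{-\deg\tau-\vartheta m(\tau)}$. Hence $A_Nf=f$ and $[f^{-1}A_Ng]=O(N^{-b})$ for some $b\in(0,\vartheta]$.

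We claim that $f\in H$. Let $N=\lceil1/\e\rceil$, $h_\e=A_Nh$ and $W_\e=N^{-\vartheta}\Lambda_NW$. Since $hZ(W)=gY$, we have
\[ f^{-1}h_\e Z(W_\e)=(f^{-1}A_Ng)\,A_NY. \]
By Lemma~\ref{scale}(ii), $[A_NY]=O(N^{-\vartheta})$. Lemma~\ref{est}(i) therefore gives $[f^{-1}h_\e Z(W_\e)]=O(\e^b)$. By Lemma~\ref{scale}(i), $h_\e$ is a moderate net in $H$, so it is realizable by Proposition~\ref{realize}. As $W_\e$ is moderate, Lemma~\ref{est}(ii) yields a moderate net $\zeta_\e$ with
\[ \norm{f^{-1}Z(W_\e+\zeta_\e)-f^{-1}h_\e Z(W_\e)}=O(\e^b). \]
Thus $[f^{-1}Z(W_\e+\zeta_\e)]=O(\e^{b/M})$, which proves the claim.

Now choose $s$ with $s^m=-1$ and put $g'=(D_sf)g\in Hk$. We have
\[ A_Ng'=(D_sf)A_Ng\to(D_sf)f\qquad(N\to\infty). \]
Hence $g'$ vanishes on the trees of slope $>\vartheta$ and agrees with $(D_sf)f$ on those of slope $\vartheta$. Since $f\in G_m$, \eqref{tri} shows that $(D_sf)f\in G_{m+1}$. As $g'\ne e$, either $\vartheta(g')<\vartheta$, or $\vartheta(g')=\vartheta$ and $m(g')>m$. Both contradict the choice of $g$.
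\end{proof}

\begin{theorem}\label{closure}
Let $\cC$ be the closure in $\cM$ of the set of unrenormalized models. Then
\[ \cC=\{Z\in\cM:c(Z)\in H\},\qquad H=\overline{\{c(Z(W)):W\in C^\infty(\bT)^p\}}. \]
In particular, every centered model is a limit of unrenormalized ones, and $\cM=G\,\cC$.
\end{theorem}

\begin{proof}
By Theorem~\ref{key}, continuity of $c$ and closedness of $H$, we have $c(\cC)\subseteq H$. By Lemma~\ref{est}(ii) with $g=e$, we have $hZ(W)\in\cC$ for all $h\in H$ and all $W$.

Let $Z\in\cM$ with $c(Z)\in H$, and choose $Z_j=g_jZ(W_j)\to Z$. Then $h_j=c(Z)^{-1}c(Z(W_j))$ lies in $H$ by Theorem~\ref{key}. By Lemma~\ref{center},
\[ h_jZ(W_j)=c(Z)^{-1}c(Z_j)Z_j\to Z, \]
so $Z\in\cC$. Finally, for $h\in H$ we have $h^{-1}Z(0)\in\cC$ and $c(h^{-1}Z(0))=h$. This gives the second equality.
\end{proof}

In general $H\ne G$. For example, the structure of the generalized KPZ equation contains the tree $\cI_0\Xi\cdot\cI_{(0,1)}\Xi\in\fT$. Every element of $H$ vanishes on it, because $(K*W)\,\partial_x(K*W)$ has mean zero.

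\section{Shadows}

\begin{definition}\label{renorm}
A real random distribution $\xi=(\xi_1,\dots,\xi_p)$ on $\bT$ is called \emph{renormalizable} if there is a deterministic moderate net of real even elements $g_\e\in G$ such that $\widehat Z_\e=g_\e Z(\theta_\e*\xi)$ converges in probability to a model $\widehat Z$. The \emph{renormalized solutions} of \eqref{spde} are the distributions $\cS(k\widehat Z)$, $k\in G$.
\end{definition}

The BPHZ theorem \cite{CH16,HSt24} states this convergence for white noise, under power counting assumptions which hold, for instance, for $\Phi^4_2$, $\Phi^4_3$ and the generalized KPZ equation. There $g_\e$ is a polynomial in the expectations of $(\PPi^{\theta_\e*\xi}\tau)(0)$, so it is moderate, real and even.

\begin{remark}
The BPHZ theorem is usually stated on $\bR^n$. The periodic case follows from it. The second moments in the convergence criterion \cite[Theorem 10.7]{Hai14} involve the noise only on a bounded set. For Gaussian noise with covariance $\sum_{a\in\bL}w_a\delta_a$ they are polynomials of bounded degree in finitely many $w_a=w_{-a}$. Finite linear combinations of lattice translates of white noise on $\bR^n$ satisfy the spectral gap assumption of \cite{HSt24}, and they realize an open set of such coefficients. By polynomial interpolation the bounds extend to $w_a\equiv1$, which is periodic white noise.
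\end{remark}

\subsection{The special algebra}

\begin{theorem}\label{main}
Let $\xi$ be renormalizable. There is a real even $f\in G$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $k\in G$, the model $k\widehat Z$ is a limit of unrenormalized models with probability one if $k\in Hf$, and with probability zero otherwise.
\item For every even $k\in Hf$, in particular for $k=f$, there is a deterministic, weakly zero $\zeta=[(\zeta_\e)_\e]\in\cG^s(\bT)^p$ such that
\[ Z(\theta_\e*\xi+\zeta_\e)\to k\widehat Z\quad\text{in probability.} \]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\xi_\e=\theta_\e*\xi$. Let $\nu$ be the map of Lemma~\ref{monoid} for $H$, and put $f_\e=\nu(g_\e^{-1})$. This net is deterministic, moderate, real and even, and $f_\e g_\e\in H$. By Theorem~\ref{key}, for every realization of $\xi$ we have
\[ c(\widehat Z_\e)=c(Z(\xi_\e))\,g_\e^{-1}\in Hg_\e^{-1}. \]
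Hence $f_\e=\nu(c(\widehat Z_\e))$, which converges in probability to $\nu(c(\widehat Z))$. It follows that $f_\e$ converges to a deterministic real even element $f$, and that $c(\widehat Z)\in Hf$ almost surely.

(i): We have $c(k\widehat Z)=c(\widehat Z)k^{-1}\in Hfk^{-1}$ almost surely. The claim follows from Theorem~\ref{closure}.

(ii): The net $h_\e=(kf^{-1})(f_\e g_\e)$ is moderate and even and lies in $H$. Moreover,
\[ h_\e Z(\xi_\e)=kf^{-1}f_\e\widehat Z_\e\to k\widehat Z\quad\text{in probability.} \]
Given $q$, Proposition~\ref{realize} provides a deterministic moderate net $\zeta'_\e$ with $[h_\e^{-1}Z(\zeta'_\e)]=O(\e^q)$. Since $h_\e^{-1}$ is even, it vanishes on the $\Xi_l$, so the noise component of this model is $\zeta'_\e$ itself. By \eqref{modelnorm}, the Fourier coefficient of $\zeta'_\e$ at $\eta$ is $O(\e^q(1+|\eta|)^{r_0})$, where $|\eta|$ is the Euclidean norm.

Let $\zeta_\e$ be obtained from $\zeta'_\e$ by deleting the frequencies with $|\eta|\le1/\e$. It is moderate. It is also weakly zero, because the Fourier coefficients of a test function decrease rapidly. We have $\norm{\zeta_\e-\zeta_\e'}_r=O(\e^{q-r-r_0-n})$, so Lemma~\ref{est}(i) gives
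\[ [h_\e^{-1}Z(\zeta_\e)]=O(\e^{q-r-r_0-n}). \]
As $\xi$ is the noise component of $\widehat Z$, it is almost surely a distribution of order at most $r_0$. Thus $1+[h_\e]+\norm{\xi_\e}_r=O(\e^{-N})$ almost surely, with a deterministic $N$ which does not depend on $q$. Take $q>MN+r+r_0+n$. By Lemma~\ref{est}(ii), $\norm{Z(\xi_\e+\zeta_\e)-h_\e Z(\xi_\e)}\to0$ almost surely.
\end{proof}

To obtain a statement about single realizations, we restrict $\e$ to a set along which $\widehat Z_\e\to\widehat Z$ almost surely, and we form $\cG^s$ with this index set. Every null sequence contains such a subsequence.

\begin{corollary}\label{cor}
Let $\xi$ be renormalizable and let $\zeta$ be given by Theorem~\ref{main} for $k=f$. Then the following holds almost surely for every system and initial datum as in \ref{B}. On $\{0<t<T_*(f\widehat Z)\}$, the classical solutions $u_\e$ with forcing $\theta_\e*\xi+\zeta_\e$ represent a solution in $\cG^s$ of
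\[ \partial_tu_i-\Delta u_i=F_i(u,\nabla u)+\sum_{l=1}^pF_i^l(u,\nabla u)\,(\iota\xi_l+\zeta_l). \]
Its shadow is the real renormalized solution $\cS(f\widehat Z)$.
\end{corollary}

\begin{proof}
By the preceding proof, the models $Z(\xi_\e+\zeta_\e)$ converge almost surely to $f\widehat Z$ along the chosen index set. By \ref{B}, on each compact subset of the stated region $u_\e$ exists for small $\e$ and converges to $\cS(f\widehat Z)$ as a distribution. The limit is real because $f$ and $\widehat Z$ are.

It remains to show moderateness. The modelled solutions $U_\e$ have locally bounded coefficients. For an unrenormalized model we have $u_\e(z)=(\Pi_zU_\e(z))(z)$, and likewise for $\nabla u_\e$. The numbers $(\Pi_z\tau)(z)$ are $O(\e^{-N})$ for some $N$ because the forcing is moderate. Hence $u_\e$ and $\nabla u_\e$ are locally polynomially bounded in $1/\e$, and those components which lie in function-like sectors are locally bounded. A nonlinearity obeying a subcritical rule is polynomial in the other components. Therefore all derivatives of $F_i$ and $F_i^l$ are locally polynomially bounded along $(u_\e,\nabla u_\e)$. Interior estimates for the heat operator now give polynomial bounds for a H\"older norm of $(u_\e,\nabla u_\e)$. Repeated use of the Schauder estimates gives such bounds for all derivatives.
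\end{proof}

\begin{remark}
Since $f\widehat Z\in\cC$, every closed relation between solution maps which holds for all smooth complex forcings also holds for the real solutions $\cS(f\widehat Z)$. One choice of finite renormalization thus preserves all these relations at once, as the Stratonovich interpretation does for ordinary differential equations. An example is the chain rule for entire changes of the unknown. For the generalized KPZ equation, solutions obeying the chain rule were constructed in \cite{BGHZ22,BD24}.
\end{remark}

\begin{remark}\label{real}
Theorem~\ref{main}(ii) is false with real $\zeta_\e$. For $\Phi^4_2$ and $\Phi^4_3$, a limit of real unrenormalized models is nonnegative on the tree $(\cI_0\Xi)^2$. On this tree, $k\widehat Z$ is a Wick square plus a constant. Tested against a nonzero $\varphi\ge0$, the Wick square is $\sum_j\lambda_j(\gamma_j^2-1)$ with independent standard Gaussians $\gamma_j$, $\lambda_j\ge0$ and $\sum_j\lambda_j=\infty$. This variable is not bounded below.
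\end{remark}

\subsection{Smoothing kernels}\label{kernels}

From the viewpoint of \cite{Nig} it is natural to ask whether one can omit $\zeta$ and vary only the smoothing kernel. This is possible if no rates are required. We do not claim that the kernels below satisfy the polynomial bounds of a test object.

\begin{theorem}
Let $\xi$ be renormalizable. There are a real even $f'\in Hf$ and deterministic complex mollifiers $\rho_j\in\cD(\bR^n)$, with supports shrinking to $\{0\}$, such that $Z(\rho_j*\xi)\to f'\widehat Z$ in probability. In particular $\rho_j*\xi\to\xi$, and the classical solutions of \eqref{spde} with forcing $\rho_j*\xi$ converge in probability to $\cS(f'\widehat Z)$ in the sense of \ref{B}.
\end{theorem}

\begin{proof}
Let $\cC'$ be the set of random models which are limits in probability of $Z(\rho_j*\xi)$ for some sequence in $\cD(\bR^n)$ with supports shrinking to $\{0\}$. Put $H'=\{k\in G:kZ(0)\in\cC'\}$. If $Z(\psi_j*\xi)\to kZ(0)$ and $\psi\in\cD(\bR^n)$, then by \ref{A}
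\begin{equation}\label{add}
Z((\psi+\psi_j)*\xi)=T_{\psi*\xi}Z(\psi_j*\xi)\to kZ(\psi*\xi)
\end{equation}
in probability. A diagonal argument gives $H'\cC'\subseteq\cC'$. So $H'$ is stable under products. It also contains $e$ and is stable under conjugation and under all $D_s$. Let $V'$ and $\nu'$ be given by Lemma~\ref{monoid} for $H'$, and put $f'_\e=\nu'(g_\e^{-1})$. These elements are real and even.

Since $f'_\e g_\e\in H'$, \eqref{add} shows that $f'_\e\widehat Z_\e$ is a limit of models $Z(\psi*\xi)$ with $\supp\psi$ in a ball about $0$ of radius $O(1/|\ln\e|)$. Consequently, for any numbers $s_\e$, every limit in probability of $D_{s_\e}(f'_\e\widehat Z_\e)$ along a null sequence lies in $\cC'$.

Suppose that $[f'_\e]\to\infty$ along a null sequence, and take $s_\e=1/[f'_\e]$. Along a subsequence, $D_{s_\e}f'_\e\to k\in V'$ with $[k]=1$, while $D_{s_\e}\widehat Z_\e\to Z(0)$ in probability. Then $kZ(0)\in\cC'$, so $k\in H'\cap V'=\{e\}$, a contradiction. Hence $f'_\e$ has a cluster point $f'$ as $\e\to0$. Taking $s_\e=1$ gives $f'\widehat Z\in\cC'$, and $f'\in Hf$ by Theorem~\ref{main}(i).
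\end{proof}

\end{document}
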